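\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Vis}{\mathrm{Vis}}
\newcommand{\eps}{\varepsilon}

\title{A converse to Lindeberg's method and the origin of statistical-to-computational gaps in central limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a Gaussian-smoothed sum of i.i.d.\ random vectors can be told apart from a Gaussian, for every summand distribution and every dimension, both by unrestricted tests and by circuits of bounded size.
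Lindeberg's replacement argument bounds the error for $r$ summands by $r$ times the advantage with which a single summand can be detected in Gaussian noise.
Our main theorem reverses this inequality up to universal constants, when the error is measured over sums of between $r$ and $2r$ terms.
The proof is a black-box reduction with polynomial overhead.
We deduce a two-sided, dimension-free formula for the total variation error in terms of truncated Hermite moments, and a Lindeberg--Feller criterion for both the statistical and the computational central limit theorem (CLT).
This classifies the statistical-to-computational gaps in smoothed CLTs, first exhibited by De and Kunisky (2026) for tensors: they arise exactly from individual summands that can be detected, but not efficiently.
The reversal also holds for Poisson approximation.
Assuming the hardness of noisy XOR, we obtain gaps against all polynomial-size tests in a CLT with a constant amount of smoothing and in a Poisson limit theorem.
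\end{abstract}

\tableofcontents

\section{Introduction}

Let $X_1,X_2,\dots$ be independent samples from a probability measure $\mu$ on $\R^N$, and write $\cN=\cN(0,I_N)$.
When $N=1$, the accuracy of the approximation
\[ r^{-1/2}(X_1+\dots+X_r)\approx\cN \]
is understood for every $\mu$.
The theorem of Lindeberg and Feller \cite{Lin22,Fel35} gives necessary and sufficient conditions, and Rozovskii \cite{Roz78} and Hall \cite{Hal82} bound the error from both sides by truncated moments.

When $N$ grows with $r$, most known results are of two kinds.
General bounds, such as those of \cite{Ben03,Zhi26}, apply to large classes of distributions, but can be sharp only for the worst member of the class.
Sharp thresholds are available for particular models, such as Wishart matrices \cite{BDER16} and Wishart tensors \cite{DK26}.

\subsection{Which CLTs have gaps?}

In high dimension the answer may also depend on who is testing.
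Kunisky, Moore, and Wein \cite{KMW24} suggested that a sum could look Gaussian to efficient algorithms long before it is close to Gaussian in total variation (TV).
De and Kunisky \cite{DK26} found the first examples: sums of rank-one tensors, \emph{diluted} with Gaussian noise until the sum carries a polynomially small share of the variance.
Their evidence for hardness is a lower bound against low-degree polynomials.

Two tests compete in their models.
One measures a cumulant, and the other searches by brute force for a single summand.
They ask which models give rise to gaps, expect the same competition to produce gaps beyond tensors, and ask whether other limit theorems, Poisson approximation among them, behave similarly.
We show that, for diluted sums, moments and single summands are the only two obstructions.
This holds for every distribution, and for polynomial-size circuits as well as for unrestricted tests.

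\subsection{The cost of replacing summands one at a time}

Lindeberg's method exchanges the summands for Gaussians one by one and adds up the $r$ errors.
In cryptography this is called the hybrid argument, and its factor of $r$ is a well-known source of loss \cite{FSUV13}.
There is no evident reason for it to be tight.
A test that faintly notices one summand might gain nothing from seeing many, since they could mask one another.
We prove that a \emph{different} test, built from the first, always recovers the factor of $r$.

\subsection{Summary of contributions}

Theorem~\ref{thm:main} is this converse.
Its constants depend on neither the distribution nor the dimension, and it assumes no moments.
Theorem~\ref{thm:tv} turns it into an explicit two-sided formula for the TV error.
Theorem~\ref{thm:lf} is a Lindeberg--Feller criterion in which only the Lindeberg condition depends on the class of tests, and Corollary~\ref{cor:formula} gives the resulting threshold formula for symmetric models.
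Theorem~\ref{thm:poisson} is the Poisson version of the converse.
All of these results are unconditional.
Corollary~\ref{cor:xor} gives two new gaps under the noisy XOR hypothesis.

Several ingredients have precedents.
Amplifying a distinguisher by removing its low-degree part and then adding noise is due to Nagda and Raghavendra \cite{NR25}, who built on \cite{HS24}; Nagda and Wein \cite{NW26} developed it for Gaussian models.
Lemma~\ref{lem:extrap} and Section~\ref{sec:lf} use this idea.
Lemma~\ref{lem:product} is a standard indistinguishability amplification argument (see \cite{MT09}).
Lemma~\ref{lem:rare} is modelled on the L\'evy--Ottaviani inequality, and our doubling step on Marchaud's inequality for moduli of smoothness.
Earlier comparisons between divergences of Gaussian mixtures \cite{JPW23,JG26,LM26} have constants that depend on the radius of the mixing distribution.
Proposition~\ref{prop:trunc} has no such dependence, because it allows truncation and extra noise.

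\subsection{AI methodology}

The arguments and the text of this paper were produced by an AI system.
No proof relies on machine computation.

\section{Main results}

\subsection{Formal setup}

Unless stated otherwise, $\mu$ is an arbitrary probability measure on $\R^N$ and $X\sim\mu$.
Following \cite{DK26}, the \emph{dilution} $G_c(\mu)$ is the law of $cX+\sqrt{1-c^2}\,Z$, where $Z\sim\cN$ is independent of $X$.
We write $U_cf(x)=\E f(cx+\sqrt{1-c^2}\,Z)$.

\begin{definition}[Tests]
A \emph{test of size $S\ge N$} is a randomized circuit with at most $S$ gates and a one-bit output.
The gates are real constants, arithmetic operations, comparisons, and samples from uniform, Gaussian, Poisson, or binomial laws.
A test of size $\infty$ is any measurable randomized test.
We identify a test with its acceptance probability $f:\R^N\to[0,1]$, and set
\[ d_S(P,Q)=\sup_{f\text{ of size }S}|\E_Pf-\E_Qf|. \]
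Thus $d_\infty$ is the TV distance.
\end{definition}

Our reductions call the given test only as a black box, so further gates may be added to the model.
We compare the following two quantities.

\begin{definition}[CLT error and one-summand advantage]
Let $\mathbb P_{m,c}$ be the dilution at level $c$ of the law of $m^{-1/2}(X_1+\dots+X_m)$. Set
\[
\cE_S(r,c)=\max_{r\le m\le 2r}d_S(\mathbb P_{m,c},\cN),
\qquad
\delta_S(\rho)=d_S(G_\rho(\mu),\cN).
\]
\end{definition}

Throughout, $C$ denotes a large universal constant, and $\gamma,\eps_0$ denote small positive universal constants.

\subsection{Lindeberg's inequality is reversible}

\begin{theorem}[Converse to Lindeberg's method]
\label{thm:main}
For all $N$, $\mu$, $r\ge1$, and $S\in[N,\infty]$, the following hold.
\begin{enumerate}
\item[(a)] If $0<c\le1/2$, then $\cE_S(r,c)\le 2r\,\delta_{CS}(\sqrt2\,c/\sqrt r)$.
\item[(b)] If $0<c\le1$, $0<\eps\le\eps_0$, and $\cE_{S'}(r,c)\le\eps$ for $S'=(r/\eps)^CS$, then
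\[ r\,\delta_S(\gamma c/\sqrt r)\le C\eps. \]
\end{enumerate}
\end{theorem}

Part (a) is Lindeberg's argument, and the content is in part (b).
That part allows $c=1$, so it also gives a necessary condition for undiluted CLTs.

\subsection{A formula for the total variation error}

Define the Hermite tensors by $\sum_k\langle H_k(x),z^{\otimes k}\rangle/k!=\exp(\langle z,x\rangle-\|z\|^2/2)$.

\begin{definition}[Truncated Hermite moments]
For $\rho\in(0,1)$ and $D\in\mathbb N\cup\{\infty\}$, let
\[
\Delta_D(\rho)=\inf_w\left\{\E[1-w(X)]+\Bigg(\sum_{k=1}^D\frac{\rho^{2k}}{k!}\big\|\E[w(X)H_k(X)]\big\|_{\mathrm F}^2\Bigg)^{1/2}\right\},
\]
where $w:\R^N\to[0,1]$ ranges over measurable functions of bounded support.
\end{definition}

\begin{theorem}[Two-sided total variation bound]
\label{thm:tv}
Put $\Lambda(r,c)=\min\{1,r\Delta_\infty(c/\sqrt r)\}$.
For all $N$, $\mu$, $r\ge1$, and $0<c\le1/2$,
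\[
\frac1C\,\Lambda(r,\gamma c)-\frac{c^4}{r}\ \le\ \cE_\infty(r,c)\ \le\ 2\Lambda(r,\sqrt2\,c).
\]
\end{theorem}

By Mehler's formula, the series in $\Delta_\infty(\rho)$ equals $\E[w(X_1)w(X_2)(M(X_1,X_2)-1)]$, where
\[
M(x,x')=(1-\rho^4)^{-N/2}\exp\left(\frac{2\rho^2\langle x,x'\rangle-\rho^4(\|x\|^2+\|x'\|^2)}{2(1-\rho^4)}\right).
\]
A truncated second moment computation with two summands therefore always finds the statistical threshold, up to a constant factor in $c$.

\subsection{A Lindeberg--Feller criterion and the classification of gaps}

Now let $\mu$, $N$, $r$, and $c\in(0,1/2]$ depend on $n$, with $N,r\le n^{O(1)}$ and $r\to\infty$.
In the \emph{statistical} setting the only \emph{admissible} size is $S=\infty$.
In the \emph{computational} setting every $S\le n^{O(1)}$ is admissible.
We say that \emph{the CLT holds at $(r,c)$} if $\cE_S(r,c)\to0$ for every admissible $S$, and that it \emph{fails} otherwise.

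The classical Lindeberg condition says that no summand is large.
Its replacement says that no summand can be recognized through the noise.

\begin{definition}[Visible mass]
Let $\Vis_S(\rho)$ be the supremum of $\mu\{x:U_\rho g(x)\ge0.9\}$ over tests $g$ of size $S$ with $\E_\cN g\le r^{-2}$.
\end{definition}

\begin{theorem}[Lindeberg--Feller criterion]
\label{thm:lf}
In either setting, consider the following conditions on a sequence $\rho\in(0,1)$.
\begin{enumerate}
\item[(L)] $r\,\Vis_S(\rho)\to0$ for every admissible $S$.
\item[(M)] $r\,\Delta_D(\rho)\to0$ for every fixed $D<\infty$.
\end{enumerate}
If the CLT holds at $(r,c)$, then (L) and (M) hold for $\rho=\gamma c/\sqrt r$.
Conversely, if (L) and (M) hold for some $\rho\ge n^\xi c/\sqrt r$, with $\xi>0$ fixed, then the CLT holds at $(r,c)$.
\end{theorem}

Condition (M) is the same in both settings.
Hence, on the polynomial scale, there is a gap exactly when (M) holds and (L) holds for efficient tests but fails for unrestricted ones.

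\begin{remark}[No gaps beyond the dimension]
Suppose that $\mu$ is centered and isotropic, $\|X\|\le R$ almost surely, and $r\ge c^2R^2$.
Then $N\le R^2$, and Pinsker's inequality gives $\Vis_\infty(\gamma c/\sqrt r)=0$ for large $n$.
The computational CLT at $(r,c)$ therefore implies the statistical CLT at $(r,n^{-\xi}c)$ for every $\xi>0$.
\end{remark}

Call $\mu$ \emph{homogeneous} if it is the invariant measure on an orbit of a compact subgroup of $O(N)$.
Examples include spherical rank-one tensors, Rademacher rank-one tensors with any mask, random codewords of a binary linear code, and random relabellings of a fixed graph.
Let $\kappa_k$ be the $k$th cumulant tensor of $\mu$.

\begin{corollary}[Threshold formula]
\label{cor:formula}
Let $\mu$ be homogeneous, centered, and isotropic, and let $c=n^{-\alpha}/2$ with $\alpha\ge0$ fixed.
In either setting, define
\begin{align*}
\theta_{\mathrm{cum}}&=\sup_{k\ge3}\ \limsup_{n\to\infty}\frac{\log_n(c^{2k}\|\kappa_k\|_{\mathrm F}^2)}{k-2},\\
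b&=\inf\{b'>0:\delta_S(n^{-b'/2})\to0\text{ for every admissible }S\}.
\end{align*}
Let $r=\lceil n^\theta\rceil$ with $\theta>0$.
The CLT holds at $(r,c)$ if $\theta>\max\{\theta_{\mathrm{cum}},b-2\alpha\}$, and fails if $\theta<\max\{\theta_{\mathrm{cum}},b-2\alpha\}$.
The two CLTs disagree on an interval of $\theta$ for some $\alpha$ if and only if $b_{\mathrm{comp}}<b_{\mathrm{stat}}$.
\end{corollary}

In words, if $\sigma^2=n^b$ is the largest noise variance in which one summand can be detected, then the CLT needs
\[
r\approx\max\Big\{\sup_{k\ge3}\big(c^{2k}\|\kappa_k\|_{\mathrm F}^2\big)^{1/(k-2)},\ c^2\sigma^2\Big\}
\]
summands.
The statistical threshold found in \cite{DK26} for Gaussian rank-one tensors has this form, with $\sigma^2=n^{p-1}$ for tensors of order $p$.

\subsection{Poisson approximation}

Let $\mu$ be a probability measure on $\mathbb Z_{\ge0}^N$, and fix $\lambda\in(0,\infty)^N$.
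Let $Z_t$ have independent $\mathrm{Poisson}(t\lambda_i)$ coordinates, and let $\pi$ be the law of $Z_1$.
The \emph{thinning} $s\circ y$ has independent $\mathrm{Binomial}(y_i,s)$ coordinates.
For $js\le1$, define
\begin{equation}
\label{eq:P}
P_j^s=\mathrm{Law}\big(s\circ(X_1+\dots+X_j)+Z_{1-js}\big).
\end{equation}
When $\E X=\lambda$ and $N$ is fixed, the law of thin numbers says that $P_m^{1/m}\to\pi$ (see \cite{HJK10}).
The diluted version concerns $P_m^{a/m}$ with $a<1$.

\begin{theorem}[Poisson converse]
\label{thm:poisson}
For all $N$, $\mu$, $\lambda$, $r\ge1$, and $S\in[N,\infty]$, the following hold.
\begin{enumerate}
\item[(a)] If $0<a\le1/2$, then $d_S(P_m^{a/m},\pi)\le m\,d_{CS}(P_1^{2a/m},\pi)$ for every $m\ge1$.
\item[(b)] Let $0<a\le1$, $0<\eps\le\eps_0$, and $S'=(r/\eps)^CS$.
If $d_{S'}(P_m^{a/m},\pi)\le\eps$ for all $r\le m\le2r$, then $r\,d_S(P_1^{\gamma a/r},\pi)\le C\eps$.
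\end{enumerate}
\end{theorem}

\subsection{Gaps at constant dilution}

The gaps in \cite{DK26} require $c\le n^{-\Omega(1)}$, and the bounds there for masked tensors do not produce a gap.
Masking does produce one when the vectors are Rademacher and $c$ is constant.

Fix $p\ge5$ and $2<\zeta<p/2$.
Take masks $\Omega\subseteq\binom{[n]}p$ of size $N=\lfloor n^\zeta\rfloor$.
For $v$ uniform in $\{\pm1\}^n$, let $X_\Omega(v)=(\prod_{i\in e}v_i)_{e\in\Omega}$.
Flip each of these signs independently with probability $1/4$.
We call the masks \emph{hard} if polynomial-size tests distinguish the result from uniform signs only with advantage $o(1)$, and \emph{strongly hard} if the advantage is $n^{-\omega(1)}$.
The noisy XOR hypothesis \cite{Fei02,Ale03}, in its non-uniform form for our circuits, asserts that typical random masks are strongly hard.

\begin{corollary}[Gaussian and Poisson gaps]
\label{cor:xor}
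Let $r=\lceil n^\theta\rceil$ with $\theta>0$.
\begin{enumerate}
\item[(a)] Let the masks be hard, $X=X_\Omega(v)$, and $c=1/2$.
The computational CLT holds for $\theta>\zeta/2$ and fails for $\theta<\zeta/2$.
The statistical CLT fails for $\theta<\zeta-1$.
\item[(b)] Let the masks be strongly hard, $X=\mathbf 1+X_\Omega(v)$, and $\lambda=\mathbf 1$.
If $\theta>\zeta/4$, then $\max_{r\le m\le2r}d_S(P_m^{1/(2m)},\pi)\to0$ for every polynomial $S$.
If $\theta<(\zeta-1)/2$, this fails for $S=\infty$.
\end{enumerate}
\end{corollary}

Both gaps are nonempty because $\zeta>2$.

\begin{remark}[Scope]
Our sufficient conditions need some smoothing, since a discrete sum is always at TV distance $1$ from $\cN$.
Our necessary conditions use the whole window $r\le m\le2r$, and we do not know whether a single value of $m$ suffices.
When we say that a CLT fails, we claim a non-vanishing advantage, not strong detection.
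\end{remark}

\section{Notation}

We treat the Gaussian and Poisson cases together.
In the Gaussian case, put $s\circ y=\sqrt s\,y$, $Z_t\sim\cN(0,tI_N)$, and $\pi=\cN$, and define $P_j^s$ by \eqref{eq:P}.
Then $\mathbb P_{m,c}=P_m^{c^2/m}$ and $G_\rho(\mu)=P_1^{\rho^2}$.
In both cases $P_0^s=\pi$.

Let $T_s$ be the Markov kernel $y\mapsto s\circ y+Z_{1-s}$, acting on measures and on functions.
Let $P\oplus P'$ be the law of $\frac12\circ(Y+Y')$ for independent $Y\sim P$ and $Y'\sim P'$.
We write $\nu(f)=\E_\nu f$ and $d_S(\nu)=d_S(\nu,\pi)$.
Norms $\|f\|_q$ are taken in $L^q(\pi)$.
Noise variables are independent unless stated otherwise.

We use the following observation without further comment.
Applying $T_s$ or $\oplus P'$ to both arguments of $d_S$ cannot increase it, apart from a constant factor in $S$.
This holds for any $P'$, because the sample from $P'$ can be fixed to its best value and wired into the circuit.

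\section{Transforming tests via the dilution semigroup}

\subsection{Properties of the semigroup}

\begin{proposition}
\label{prop:facts}
The following hold in both cases.
\begin{enumerate}
\item[(i)] $T_uP_j^s=P_j^{us}$ and $P_i^s\oplus P_j^s=P_{i+j}^{s/2}$.
\item[(ii)] Put $R_\theta=T_{\theta^2}$ in the Gaussian case and $R_\theta=T_\theta$ in the Poisson case.
Then $R_\theta$ multiplies the degree-$k$ orthogonal polynomials of $\pi$ by $\theta^k$.
\item[(iii)] Let $Z\sim Z_t$ and $Z'=\frac12\circ Z+Z_{t/2}$.
For all $[0,1]$-valued $\phi,\psi$,
\begin{equation}
\label{eq:rev}
\E[\phi(Z)\psi(Z')]\ge\big(\E\phi(Z)\cdot\E\psi(Z')\big)^4.
\end{equation}
The same holds for $\omega$-correlated standard Gaussian vectors with $0\le\omega\le3/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from the definitions.
Part (ii) is the classical diagonalization by Hermite and Charlier polynomials.

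Part (iii) is reverse hypercontractivity: $\|K\psi\|_{q'}\ge\|\psi\|_q$ for positive $\psi$ and $q'<q<1$.
This holds for the Gaussian noise operator $K$ with correlation $\omega$ when $\omega^2\le(1-q)/(1-q')$ \cite{Bor82}.
It also holds on any finite product space, for the operator that keeps each coordinate with probability at most $(1-q)/(1-q')$ and otherwise resamples it \cite{MOS13}.
Take $q=1/4$ and $q'=-1/3$, so that the ratio is $9/16$.
The reverse H\"older inequality gives $\E[\phi K\psi]\ge\|\phi\|_{1/4}\|\psi\|_{1/4}\ge(\E\phi\,\E\psi)^4$.
The Poisson pair $(Z,Z')$ is a TV limit of sums of Bernoulli variables, taken before and after each is resampled with probability $1/2$.
\end{proof}

\subsection{Visible blocks are rare}

We first turn a small chance of detecting a given signal into a large one.

\begin{lemma}[Boosting]
\label{lem:boost}
Let $f$ be a test of size $S$ and let $\beta\in(0,1)$.
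There is a test $g$ of size $C\beta^{-4}S$ with $\pi(g)\le C\beta^{-4}\pi(f)$ such that, for all $x$ and $t\in(0,1]$,
\[ \E(T_{1/2}f)(x+Z_t)\ge\beta\quad\Longrightarrow\quad\E g(x+Z_t)\ge0.9. \]
\end{lemma}

\begin{proof}
Let $\beta'=(\beta/20)^4$.
On input $y$, the test $g$ runs $f$ on $\lceil3/\beta'\rceil$ independent samples of $\frac12\circ y+Z_{1/2}$, and accepts if any run accepts.
A union bound controls $\pi(g)$.

With $Z,Z'$ as in \eqref{eq:rev}, put $\psi(z)=\E f(z+\frac12\circ x+Z_{(1-t)/2})$.
Then $\E[\psi(Z')\mid Z]=(T_{1/2}f)(x+Z)$, so $\E\psi(Z')\ge\beta$.
Let $\phi$ be the indicator of $\{z:(T_{1/2}f)(x+z)<\beta'\}$.
Then $\E[\phi(Z)\psi(Z')]<\beta'$, so \eqref{eq:rev} forces $\E\phi(Z)<1/20$.
Hence $\E g(x+Z)\ge0.95(1-e^{-3})\ge0.9$.
\end{proof}

If all partial sums look Gaussian, then the other summands cannot hide a visible block, and we may add up the chances that different blocks are visible.

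\begin{lemma}[Maximal inequality]
\label{lem:rare}
Let $rs\le1$, and suppose $d_{CS}(P_i^s)\le\eps\le1/20$ for all $0\le i\le r$.
Let $g$ be a test of size $S$ with $\pi(g)\le1/20$.
For $1\le j\le r$, put
\[ W=\tfrac s2\circ(X_1+\dots+X_j),\qquad B=\{w:\E g(w+Z_{1-js/2})\ge0.9\}. \]
Then $\Pr[W\in B]\le8(\pi(g)+\eps)j/r$.
\end{lemma}

\begin{proof}
Write $q=\Pr[W\in B]$, and let $1\le m\le r/j$ satisfy $(m-1)q\le1/2$.
With independent copies $W_l$ of $W$, the vector $Y=W_1+\dots+W_m+Z_{1-mjs/2}$ has law $T_{1/2}P_{mj}^s$.
Given $W_l=w$, it is distributed as
\[ w+Z_{(1-js)/2}+\tfrac12\circ Y',\qquad Y'\sim P_{(m-1)j}^s. \]
Replacing $Y'$ by a sample from $\pi$ gives $w+Z_{1-js/2}$.
So $\E[g(Y)\mid W_l=w]\ge0.9-\eps$ for $w\in B$.
Summing over the disjoint events that $W_l$ is the only block in $B$,
\[
\pi(g)+\eps\ \ge\ \E g(Y)\ \ge\ mq\big(0.9-\eps-(m-1)q\big)\ \ge\ mq/4.
\]
In particular $mq\le1/2$, so we may increase $m$ by one.
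Starting from $m=1$, we reach $m=\lfloor r/j\rfloor\ge r/(2j)$.
\end{proof}

\subsection{Undoing a constant amount of dilution}

An advantage can jump from nearly $0$ to nearly $1$ when the signal is doubled.
The next lemma shows that such a jump is always witnessed by a test that very rarely accepts under $\pi$.

\begin{lemma}[Extrapolation]
\label{lem:extrap}
There is a universal $u\in(0,1/2)$ with the following property.
Let $0<\eta\le11^{-4}$ and $S'=\eta^{-C}S$.
Suppose that a probability measure $\nu$ satisfies:
\begin{enumerate}
\item[(i)] $d_{S'}(T_u\nu)\le\eta$;
\item[(ii)] every test $f$ of size $S'$ with $\pi(f)\le\eta^6$ has $\nu(f)\le\eta$.
\end{enumerate}
Then $d_S(T_{2u}\nu)\le8\eta^{3/4}$.
\end{lemma}

\begin{proof}
Choose $u$ with $13\sqrt u=11^{-20}$.
Write $T_u=R_\theta$ and $T_{2u}=R_{\omega\theta}$, where $\theta\le\sqrt u$ and $\omega\in\{\sqrt2,2\}$.
Let $D\ge1$ be the largest integer with $11^D\le\eta^{-1/4}$.
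Lagrange interpolation gives weights $a_l$ with $\sum_{l=0}^Da_l(l/D)^k=\omega^k$ for $0\le k\le D$, and
\[
\sum_l|a_l|\le\sum_l\frac{(2D)^D}{l!(D-l)!}=\frac{(4D)^D}{D!}\le11^D.
\]
Given a test $f$ of size $S$, set
\[ h=R_{\omega\theta}f-\sum_{l=0}^Da_lR_\theta R_{l/D}f. \]
The map $f\mapsto h$ annihilates degrees $k\le D$.
It multiplies degree $k>D$ by a number of absolute value at most $(2\theta)^k+11^D\theta^k\le(13\theta)^k$.
Thus
\[ \pi(h)=0,\qquad\|h\|_2\le11^{-20(D+1)}\le\eta^5,\qquad\sup|h|\le2\eta^{-1/4}. \]

Using $\eta^{-C}$ calls to $f$, we can estimate $h(y)$ to within $\eta$, with failure probability at most $\eta^7$.
Let $f'$ accept when the estimate exceeds $2\eta$ in absolute value.
By Chebyshev's inequality, $\pi(f')\le\eta^8+\eta^7\le\eta^6$.
By (ii), $\nu(f')\le\eta$, and hence $\nu\{|h|>3\eta\}\le2\eta$.
It follows that $|\nu(h)|\le3\eta+4\eta^{3/4}\le7\eta^{3/4}$.
Finally, (i) applies to each test $R_{l/D}f$, so
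\[
|(\nu-\pi)(R_{\omega\theta}f)|\le|\nu(h)|+\eta\sum_l|a_l|\le8\eta^{3/4}.\qedhere
\]
\end{proof}

\subsection{Second differences}

\begin{lemma}[Product bound]
\label{lem:product}
Suppose $d_{S'}(\nu)\le\eta\le1$ for $S'=C\eta^{-4}S$.
Then every test $f(y,y')$ of size $S$ satisfies $|(\nu-\pi)^{\otimes2}(f)|\le4\eta^2$.
\end{lemma}

\begin{proof}
Let $g(y)=(\nu-\pi)(f(y,\cdot))$, so that $|g|\le\eta$.
Estimate $g(y)$ by running $f(y,\cdot)$ on $\lceil\eta^{-4}\rceil$ samples from each of $\nu$ and $\pi$, and clip the result to $[-\eta,\eta]$.
The estimate $\hat g$ satisfies $\E|\hat g(y)-g(y)|\le\eta^2$ for every $y$.
For any fixed values of the samples, accepting with probability $(\hat g+\eta)/(2\eta)$ is a test of size $S'$.
Hence $|(\nu-\pi)(\E\hat g)|\le2\eta^2$, and $|(\nu-\pi)(g)|\le4\eta^2$.
\end{proof}

\section{Proofs of main results}

\subsection{The converse: Proof of Theorems~\ref{thm:main} and~\ref{thm:poisson}}

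\subsubsection{Overview}

Fix a test, and view its advantage as a function of the number $j$ of summands present.
We want to show that this function is at most of order $\eps j/r$.
If advantages at $j$ are at most $\eta$, then Lemma~\ref{lem:product} bounds second differences by $O(\eta^2)$, but only after halving the signal.
Iterating that bound would lose an unbounded factor in the signal.
Lemmas~\ref{lem:rare} and~\ref{lem:extrap} undo each halving, at the price of replacing $\eta$ by $\eta^{3/4}$.
The resulting exponent $3/2$ still exceeds $1$, so we can iterate at a fixed signal strength.

We prove the statement of Theorem~\ref{thm:poisson} in both cases.
Theorem~\ref{thm:main} follows by taking $a=c^2$.

\subsubsection{Proof of part (a)}

Put $s=2a/m$.
For $0\le j<m$ we have $P_{j+1}^{s/2}=P_1^s\oplus P_j^s$ and $P_j^{s/2}=\pi\oplus P_j^s$.
Thus $d_S(P_{j+1}^{s/2},P_j^{s/2})\le d_{CS}(P_1^s)$, and we sum over $j$. \qed

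\subsubsection{Proof of part (b)}

\emph{Step 1: all partial sums are close to $\pi$.}
Put $s=a/(4r)$.
Further dilution shows that $P_m^{2s}$ and $P_m^s$ are within $\eps$ of $\pi$ for $r\le m\le2r$.
For $0\le j\le r$, the law $P_j^s=\pi\oplus P_j^{2s}$ is therefore within $\eps$ of $P_r^{2s}\oplus P_j^{2s}=P_{r+j}^s$.
Renaming $2\eps$ as $\eps$, we obtain, for $S_0=S'/C$,
\begin{equation}
\label{eq:partial}
d_{S_0}(P_j^s)\le\eps\qquad(0\le j\le r).
\end{equation}

\emph{Step 2: the induction.}
Put $t=us/4$, with $u$ from Lemma~\ref{lem:extrap}.
For $0<\beta\le\eps$ and $L\le S_0$, consider the statement
\[
\mathsf H(\beta,L):\qquad d_L(P_j^t)\le\eta_j:=32\eps j/r+\beta\quad\text{for all }1\le j\le r.
\]
By \eqref{eq:partial}, $\mathsf H(\eps,S_0/C)$ holds.
We claim that $\mathsf H(\beta,L)$ implies $\mathsf H(\beta^{5/4},\beta^CL)$.
Since $\eta_j\ge\beta$, each lemma used below costs a factor of at most $\beta^{-O(1)}$ in size, so we omit the sizes.

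Fix $j$ and let $\nu=P_j^{s/4}$.
Hypothesis (i) of Lemma~\ref{lem:extrap} holds with $\eta=\eta_j$.
To check (ii), let $\pi(f)\le\eta_j^6$, and apply Lemma~\ref{lem:boost} with parameter $\eta_j/2$.
The resulting test has $\pi(g)\le C\eta_j^2\le\eps$, because $\eta_j\le33\eps$ and $\eps$ is small.
With $W$ and $B$ as in Lemma~\ref{lem:rare},
\[
\nu(f)=\E(T_{1/2}f)(W+Z_{1-js/2})\le\frac{\eta_j}2+\Pr[W\in B]\le\frac{\eta_j}2+\frac{16\eps j}r\le\eta_j.
\]
Lemma~\ref{lem:extrap} now gives $d(P_j^{2t})\le8\eta_j^{3/4}$.

Next fix any test $f$, and put $\varphi(j)=P_j^t(f)-\pi(f)$.
By Proposition~\ref{prop:facts}(i), the number $\varphi(2j)-2\varphi(j)$ is the integral of $\E f(\frac12\circ(y+y'))$ against $(P_j^{2t}-\pi)^{\otimes2}$.
Lemma~\ref{lem:product} gives
\[ |\varphi(2j)-2\varphi(j)|\le256\,\eta_j^{3/2}. \]
Choose $i\ge0$ with $r/2<2^ij\le r$.
Since $|\varphi(2^ij)|\le\eps$ by \eqref{eq:partial},
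\[
|\varphi(j)|\le2^{-i}\eps+128\sum_{l=0}^{i-1}2^{-l}\eta_{2^lj}^{3/2}
\le\frac{2\eps j}r+C\eps^{3/2}\frac jr+C\beta^{3/2}.
\]
For small enough $\eps_0$ this is at most $32\eps j/r+\beta^{5/4}$, which proves the claim.

\emph{Step 3: conclusion.}
Iterate with $\beta_l=\eps^{(5/4)^l}$ until $\beta_l\le\eps/r$.
The exponents grow geometrically, so the product of the earlier $\beta_l$ is at least $(\eps/r)^5$.
The total loss in size is therefore $(r/\eps)^{O(1)}$.
Taking $j=1$ gives $d_S(P_1^t)\le33\eps/r$, where $t=ua/(16r)$. \qed

\subsection{Truncated moments: Proof of Theorem~\ref{thm:tv}}

In this subsection and the next two we work in the Gaussian case.
We use Nelson's inequality \cite{Nel73}: $\|U_\theta f\|_q\le\|f\|_2$ for $q\le1+\theta^{-2}$.

Let $\mathcal F_D$ be the set of $f\in L^2(\cN)$ with mean zero, degree at most $D$, and $\|f\|_2\le1$.
Expanding $f$ in Hermite polynomials gives
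\begin{equation}
\label{eq:dual}
\Delta_D(\rho)=\inf_w\sup_{f\in\mathcal F_D}\mu\big(1-w+w\,U_\rho f\big).
\end{equation}
A test minus its Gaussian mean lies in $\mathcal F_\infty$ and is bounded by $1$.
Hence $\delta_\infty(\rho)\le\Delta_\infty(\rho)$.
We now reverse this inequality.

\begin{proposition}[From bounded tests to truncated moments]
\label{prop:trunc}
For $\rho\in(0,1)$,
\[ \Delta_\infty(\rho/40)\le C\big(\delta_\infty(\rho)+\rho^4\big). \]
For $D<\infty$ and $\eta\in(0,1)$, we have $\Delta_D(\rho/40)\le C(\delta_S(\rho)+\rho^4+\eta)$, where $S=C_DN^{24D}\eta^{-2}$.
\end{proposition}

\begin{proof}
Fix $f\in\mathcal F_D$, and put $g=U_{\rho/40}f$ and $\theta=\rho/2$.
The main step is to write $g$ as a ratio of two smoothed \emph{bounded} functions.

\emph{Step 1: the ratio.}
Let $F=U_{1/5}f$, so that $\|F\|_{24}\le1$.
Let $\chi$ be the indicator of $\{U_{1/2}(F^{24})\le2\}$.
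By Markov's inequality, $\chi_0:=\cN(\chi)\ge1/2$.
For $y\in\R^N$, put
\[
Y_1=\tfrac14y+\tfrac{\sqrt{15}}4A_1,\qquad Y_2=\tfrac12y+\tfrac{\sqrt3}2A_2,\qquad\Phi(y)=\E[F(Y_1)\chi(Y_2)],
\]
where $A_1,A_2\sim\cN$ are jointly Gaussian with correlation $-(1-\theta^2)/\sqrt{45}$.
If $y$ is itself drawn from $\cN(\theta x,(1-\theta^2)I_N)$, then $Y_1$ and $Y_2$ are uncorrelated, and hence independent.
Since $U_{\theta/4}F=g$, this shows that
\begin{equation}
\label{eq:ratio}
U_\theta\Phi=g\cdot U_{\theta/2}\chi.
\end{equation}

To bound $\Phi$, fix $y$ and $z>0$.
Let $q_1=\Pr[|F(Y_1)|>z]$ and $q_2=\Pr[\chi(Y_2)=1]$.
With a fresh $A\sim\cN$, the vector $Y_1'=\frac12Y_2+\frac{\sqrt3}2A$ has the same law as $Y_1$, and has correlation $1/\sqrt5$ with $Y_2$.
By \eqref{eq:rev} and the definition of $\chi$,
\[ (q_1q_2)^4\le\E\big[\chi(Y_2)\mathbf 1\{|F(Y_1')|>z\}\big]\le2z^{-24}. \]
Therefore $\Pr[|F(Y_1)|\chi(Y_2)>z]\le\min\{q_1,q_2\}\le2z^{-3}$.
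So $F(Y_1)\chi(Y_2)$ has second moment at most $C$ for every $y$, and $|\Phi|\le C$.

\emph{Step 2: a bounded majorant.}
Put $\Psi=1-U_{1/2}\chi/\chi_0$ and $v=U_\theta\Psi$.
Then $|\Psi|\le1$ and $\cN(\Psi)=0$.
By \eqref{eq:ratio}, $g(1-v)=U_\theta\Phi/\chi_0$.
Define
\[
Q=g(1-v^4)+v^4=\chi_0^{-1}(U_\theta\Phi)(1+v+v^2+v^3)+v^4.
\]
The first expression is a convex combination of $g$ and $1$, so $Q\ge\min\{g,1\}$.
Also $\|v\|_8\le\sqrt7\,\theta$, by Nelson's inequality if $\sqrt7\,\theta\le1$ and trivially otherwise.
Since $\cN(g)=0$,
\[ \cN(Q)=\cN\big((1-g)v^4\big)\le2\|v\|_8^4\le C\rho^4. \]

\emph{Step 3: $Q$ comes from a test.}
Given $y$, form $Y^{(i)}=y/2+B_i$ for $i=1,\dots,4$.
Here the $B_i$ are centered and jointly Gaussian, with covariance $\frac34I_N$ and cross-covariance $-\frac{1-\rho^2}4I_N$.
This joint covariance is positive semidefinite.
If $y\sim\cN(\rho x,(1-\rho^2)I_N)$, then the $Y^{(i)}$ are independent with law $\cN(\theta x,(1-\theta^2)I_N)$.
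This is the Gaussian cloning map (see \cite{BBH18}).

Each term in the second expression for $Q$ has at most four factors of the form $U_\theta\Phi$ or $U_\theta\Psi$.
Evaluating each factor on its own $Y^{(i)}$ gives $Q=U_\rho\Theta$ for a function with $|\Theta|\le C$.
Hence
\begin{equation}
\label{eq:Q}
\mu(Q)=\cN(Q)+(G_\rho(\mu)-\cN)(\Theta)\le C\big(\rho^4+\delta_\infty(\rho)\big).
\end{equation}
If $D<\infty$, then $F$ and $U_{1/2}(F^{24})$ are polynomials of degree at most $24D$.
By Step 1, $\Theta(y)$ is then the mean of a random variable of variance at most $C$ that can be sampled with $C_DN^{24D}$ gates.
Averaging $\lceil\eta^{-2}\rceil$ samples and clipping gives \eqref{eq:Q} with $\delta_S(\rho)+\eta$ in place of $\delta_\infty(\rho)$.

\emph{Step 4: duality.}
In \eqref{eq:dual} at level $\rho/40$, restrict $w$ to be supported in a ball $K$.
Such $w$ form a convex, weak-$*$ compact subset of $L^\infty(\mu)$.
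The objective is affine and continuous in each argument, because $f\mapsto g$ is bounded from $L^2(\cN)$ to $C(K)$.
By Sion's minimax theorem \cite{Sio58} we may exchange the infimum and the supremum, and so
\[
\Delta_D(\rho/40)\le\mu(K^c)+\sup_f\int_K\min\{g,1\}\,d\mu\le C\mu(K^c)+\sup_f\mu(Q).
\]
Now let $K$ increase to $\R^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
The upper bound follows from Theorem~\ref{thm:main}(a) and $\delta_\infty\le\Delta_\infty$.
The lower bound is trivial if $\cE_\infty(r,c)\ge\eps_0$.
Otherwise, Theorem~\ref{thm:main}(b) and Proposition~\ref{prop:trunc}, with $\rho=\gamma c/\sqrt r$, give $r\Delta_\infty(\rho/40)\le C(\cE_\infty(r,c)+c^4/r)$.
We then rename $\gamma/40$ as $\gamma$.
\end{proof}

\subsection{The criterion: Proof of Theorem~\ref{thm:lf}}
\label{sec:lf}

\subsubsection{Necessity}

Suppose that the CLT holds, and fix an admissible $S$.
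Then $\eps=\max\{1/r,\cE_{r^{2C}S}(r,c)\}\to0$.
Theorem~\ref{thm:main}(b) gives $r\delta_S(\gamma c/\sqrt r)\to0$.
Proposition~\ref{prop:trunc}, with $\eta=r^{-2}$, now gives (M) after decreasing $\gamma$.

By \eqref{eq:partial} and Lemma~\ref{lem:rare} with $j=1$, we have $r\Vis_S(c/\sqrt{8r})\le8(r^{-2}+2\eps)\to0$.
Condition (L) passes to smaller $\rho$, since $U_\theta g$ is a test with the same Gaussian mean as $g$. \qed

\subsubsection{Sufficiency}

Put $\rho'=\rho/\sqrt2$, $\theta=2c/(\rho\sqrt r)\le2n^{-\xi}$, and $\tau=r^{-2}$.
Let $f$ be a test of admissible size, and set
\[ F=U_\theta f-\cN(f),\qquad g=U_{\rho'}F. \]
Since $\rho'\theta=\sqrt2\,c/\sqrt r$, Theorem~\ref{thm:main}(a) reduces our task to showing $|\mu(g)|=o(1/r)$.
As we may replace $f$ by $1-f$, an upper bound suffices.

Let $D$ be a large constant, and let $F_0$ be the projection of $F$ onto degrees at most $D$.
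Put $h=F-F_0$, $g_0=U_{\rho'}F_0$, and $B=\{x:|g(x)-g_0(x)|>\tau\}$.
Note that $\|h\|_2\le\theta^D$.

\emph{Step 1: the points of $B$ are visible.}
Let $x\in B$ and $Y\sim\cN(\rho'x,(1-\rho'^2)I_N)$.
Then $\ell:=\E|h(Y)|>\tau$.
The $L^1$ and $L^2$ norms of a degree-$D$ Gaussian polynomial agree up to a factor $C_D$, and $|F|\le1$.
Hence
\[ (\E h(Y)^2)^{1/2}\le1+C_D(1+\ell)\le C_D'\,\ell/\tau. \]
The Paley--Zygmund inequality gives $\Pr[|h(Y)|>\tau/2]\ge\tau^2/C_D$, after enlarging $C_D$.

Let $f'$ estimate $h(y)$ to within $\tau/8$, with failure probability at most $n^{-\xi D}$, and accept if the estimate exceeds $\tau/4$ in absolute value.
It does so by sampling $F$ and evaluating the wired-in polynomial $F_0$, so its size is admissible.
For large $n$,
\[
U_{\rho'}f'(x)\ge\frac{\tau^2}{2C_D}\quad(x\in B),\qquad
\cN(f')\le64\tau^{-2}\theta^{2D}+n^{-\xi D}.
\]
Since $U_{\rho'}=U_\rho T_{1/2}$, Lemma~\ref{lem:boost} gives an admissible test $g'$ with $U_\rho g'\ge0.9$ on $B$ and $\cN(g')\le C_D\tau^{-8}\cN(f')$.
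Because $r\le n^{O(1)}$, we can fix $D$ so that $\cN(g')\le r^{-2}$ for large $n$.
By (L), $\mu(B)=o(1/r)$.

\emph{Step 2: the polynomial part.}
Put $Q=g_0+g_0^4$.
Since $Q\ge\max\{g_0,-1\}$ and $g\le1$,
\[ g\le\min\{Q,1\}+\tau+2\cdot\mathbf 1_B. \]
Write $g_0=\sum_{k=1}^D\rho^kg_k$, where $g_k$ has degree $k$ and $\|g_k\|_2\le1$.
A product of four of the $g_k$ has $L^2$ norm at most $C_D$, and its degree is at most the power of $\rho$ that multiplies it.
So the degree-$k$ Hermite component of $Q$ has norm at most $C_D\rho^k$.
In other words, $Q-\cN(Q)=C_DU_\rho f_0$ for some $f_0\in\mathcal F_{4D}$.
Moreover $\cN(Q)=\|g_0\|_4^4\le C_D(\rho'\theta)^4\le C_Dr^{-2}$.

For every weight $w$ we have $\min\{Q,1\}\le1-w+wQ$.
By \eqref{eq:dual} and (M),
\[ \mu(g)\le C_D\big(\Delta_{4D}(\rho)+r^{-2}\big)+2\mu(B)=o(1/r). \]
This completes the proof. \qed

\subsection{Homogeneous summands: Proof of Corollary~\ref{cor:formula}}

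\emph{Condition (M).}
The functional defining $\Delta_D$ is convex in $w$ and invariant under the group.
Averaging over the group, we may take $w$ constant on the orbit.
Hence $\Delta_D(\rho)^2=\min\{1,\sum_{k=1}^D\rho^{2k}\|\E H_k(X)\|_{\mathrm F}^2/k!\}$.
As formal series,
\[
\sum_{k\ge0}\frac{\langle\E H_k(X),z^{\otimes k}\rangle}{k!}=\exp\Bigg(\sum_{k\ge3}\frac{\langle\kappa_k,z^{\otimes k}\rangle}{k!}\Bigg).
\]
For $k\ge3$, the difference $\E H_k(X)-\kappa_k$ is therefore a fixed combination of symmetrized tensor products of lower cumulants, each of order at least $3$.
By induction on $k$, (M) is equivalent to
\begin{equation}
\label{eq:cum}
r\rho^k\|\kappa_k\|_{\mathrm F}\to0\qquad\text{for every }k\ge3.
\end{equation}

\emph{Condition (L).}
We claim that (L) holds if $\delta_S(\rho)\to0$ for all admissible $S$.
Otherwise, along a subsequence, an admissible test $g$ with $\cN(g)\le r^{-2}$ has $U_\rho g\ge0.9$ on a set of mass $\Omega(1/r)$.
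Draw $\lceil r^{3/2}\rceil$ Haar-random elements $O_i$ of the group, and accept $y$ if $g$ accepts some $O_iy$.
Under $\cN$ this accepts with probability $o(1)$.
For each $x$ in the orbit, some $O_ix$ lies in the visible set with probability $1-o(1)$.
So some fixed choice of the $O_i$ has advantage at least $0.9-o(1)$, a contradiction.

\emph{The threshold.}
Suppose $\theta>\max\{\theta_{\mathrm{cum}},b-2\alpha\}$, and take $\rho=n^\xi c/\sqrt r$ with $\xi>0$ small.
Then (L) holds by the claim.
Also
\[ r^2\rho^{2k}\|\kappa_k\|_{\mathrm F}^2\le n^{2k\xi-(k-2)(\theta-\theta_{\mathrm{cum}})+o(1)}, \]
which gives \eqref{eq:cum} when $6\xi<\theta-\theta_{\mathrm{cum}}$.
By Theorem~\ref{thm:lf}, the CLT holds.
Conversely, if the CLT holds, then \eqref{eq:cum} at $\rho=\gamma c/\sqrt r$ gives $\theta\ge\theta_{\mathrm{cum}}$, and Theorem~\ref{thm:main}(b) gives $\theta+2\alpha\ge b$.

\emph{Gaps.}
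If $b_{\mathrm{comp}}=b_{\mathrm{stat}}$, the two thresholds agree for every $\alpha$.
Otherwise, choose $2\alpha$ strictly between them.
Proposition~\ref{prop:trunc} gives $\Delta_D(c/40)\to0$ for every $D$, and hence $\theta_{\mathrm{cum}}\le0$.
The two CLTs then disagree for $0<\theta<b_{\mathrm{stat}}-2\alpha$. \qed

\subsection{Masked tensors: Proof of Corollary~\ref{cor:xor}}

Let $s=n^{-\Omega(1)}$.
In either case, the coordinates of a sample from $P_1^s$ are independent given $v$.
Each has one of two laws $q_\pm$, according to the corresponding sign of $X_\Omega(v)$.
These laws are $\cN(\pm\sqrt s,1-s)$ in part (a).
In part (b) they are $\mathrm{Binomial}(2,s)*\mathrm{Poisson}(1-s)$ and $\mathrm{Poisson}(1-s)$.
In both cases the ratio $q_+/q_-$ lies in $[1/3,3]$ outside a set of mass $n^{-\omega(1)}$.

We use a rejection kernel, as in \cite{MW15,BBH18}.
Given a sign $z$, sample from $\frac32q_z-\frac12q_{-z}$, which is a probability measure up to error $n^{-\omega(1)}$.
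If $z$ is $x$ flipped with probability $1/4$, the output has law $q_x$.
If $z$ is uniform, it has law $\bar q=(q_++q_-)/2$.
So polynomial-size tests distinguish $P_1^s$ from $\bar q^{\otimes N}$ with advantage $o(1)$ for hard masks, and $n^{-\omega(1)}$ for strongly hard masks.

\emph{Part (a).}
A uniform sign matches three Gaussian moments, so $\chi^2(\bar q\mid\cN(0,1))=O(s^4)$.
Thus $d_\infty(\bar q^{\otimes N})=O(s^2\sqrt N)$, and $b_{\mathrm{comp}}\le\zeta/4$.

If a bounded, nonempty set of coordinates of $X_\Omega(v)$ had product identically $1$, checking that product would give constant advantage.
For hard masks and large $n$, the moments of $X_\Omega(v)$ of any fixed order are therefore those of independent signs.
So $\kappa_3=0$, $\|\kappa_4\|_{\mathrm F}^2=4N$, and $\|\kappa_k\|_{\mathrm F}^2=O_k(N)$.
This gives $\theta_{\mathrm{cum}}=\zeta/2$.

The brute-force statistic $\max_v\langle X_\Omega(v),y\rangle$ is $O(\sqrt{nN})$ under $\cN$, and is at least $\sqrt s\,N-O(\sqrt{nN})$ under $P_1^s$, both with high probability.
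Hence $b_{\mathrm{stat}}\ge\zeta-1$.
Now apply Corollary~\ref{cor:formula} with $\alpha=0$.

\emph{Part (b).}
The uniform law on $\{0,2\}$ has the same mean and variance as $\mathrm{Poisson}(1)$, and has bounded density with respect to it.
By Proposition~\ref{prop:facts}(ii), $\chi^2(\bar q\mid\mathrm{Poisson}(1))=O(s^6)$.
For polynomial $S$ and $r\le m\le2r$, Theorem~\ref{thm:poisson}(a) with $s=1/m$ gives
\[ d_S(P_m^{1/(2m)})\le C\sqrt N/m^2+n^{-\omega(1)}. \]
This tends to zero when $\theta>\zeta/4$.

By Bernstein's inequality, $\max_v\langle X_\Omega(v),y-\mathbf 1\rangle$ is $O(\sqrt{nN})$ with high probability under $\pi$.
Under $P_1^s$ it is at least $sN-O(\sqrt{nN})$ with high probability.
If $\theta<(\zeta-1)/2$, it follows that $d_\infty(P_1^{\gamma/(2r)})\to1$.
Theorem~\ref{thm:poisson}(b) then rules out convergence in TV. \qed

\end{document}
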